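\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}

\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Kgal}{{\tilde K}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\Part}[2]{\par\smallskip\noindent\textsc{Part #1:} \textsl{#2}}

\begin{document}

\title{Witnesses that a Galois Extension is not PAC over its Base Field}
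\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-class: 12E30}

\begin{abstract}
Let $M$ be a Galois extension of a field $K$, with $M$ not separably
closed. We prove that, unless $K$ itself is PAC, a curve defined over $K$
already prevents $M$ from being PAC over $K$. For Hilbertian fields $K$, in
particular for infinite finitely generated ones, we find the optimal bound
on the degree in which the PAC property fails. If $M\ne K$ has a separable
extension of degree $d\ge9$, that bound is $4^{\lfloor(d-1)/2\rfloor}$.
\end{abstract}
\maketitle

\section{Introduction}

A field is {\bf pseudo algebraically closed} ({\bf PAC}) if all nonempty
absolutely irreducible varieties over it have rational points. Jarden and
Razon introduced a relative version of this notion, which we use in its
polynomial form. By an {\bf $M$-cover} we mean an absolutely irreducible
polynomial $f\in M[T,X]$ that is monic and separable in $X$. Its {\bf
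degree} is $\deg_Xf$. A field $M$ is {\bf PAC over} a subfield $K$ if every
$M$-cover has infinitely many zeros in $K\times M$ \cite[Lemma~1.3]{JaR}.
A field is PAC if and only if it is PAC over itself.

We write $K_s$, $\Kgal$, and $\Gal(K)$ for the separable closure, the
algebraic closure, and the absolute Galois group of $K$. ``Finitely
generated'' always means finitely generated over the prime field.

A countable Hilbertian field has many algebraic extensions that are PAC over
it \cite[Prop.~3.1]{JaR}. It also has many Galois extensions that are PAC.
Jarden \cite{Jar} proved that over a number field only the algebraic closure
is of both kinds. Bary-Soroker and Jarden extended this by means of the
theorems of Faltings and Grauert--Manin:

\begin{thm}[\cite{BaJ}]\label{thm:A}
No Galois extension $M\ne K_s$ of a finitely generated field $K$ is PAC
over $K$.
\end{thm}

Later Bary-Soroker \cite[Thm.~1]{Bar} treated an arbitrary field $K$: a
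proper separable algebraic extension that is PAC over $K$ has Galois closure
$K_s$. These theorems provide some $M$-cover with only finitely many zeros
in $K\times M$. We determine when such a cover can be defined over $K$, and
how small its degree can be made.

\begin{thm}\label{thm:B}
Let $K$ be an arbitrary field and $M\ne K_s$ a Galois extension of $K$. Then
every $K$-cover has infinitely many zeros in $K\times M$ if and only if $K$
is PAC.
\end{thm}

For finitely generated $K$ one can even exclude almost all zeros in
$M\times M$ whose first coordinate has bounded degree over $K$
(Corollary~\ref{cor:bounded}).

Call an $M$-cover $f$ of degree at least $2$ a {\bf witness} for $M/K$ if
$f(a,X)$ is irreducible over $M$ for all but finitely many $a\in K$. A
witness has only finitely many zeros in $K\times M$. Put
$$
\beta(2)=2,\qquad \beta(3)=\beta(4)=3,\qquad
\beta(d)=16\ \ (5\le d\le 8),\qquad
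\beta(d)=4^{\lfloor (d-1)/2\rfloor}\ \ (d\ge9).
$$

\begin{thm}\label{thm:C}
Let $K$ be a Hilbertian field and $d\ge2$.
\begin{enumerate}
\item Let $M\ne K$ be a Galois extension of $K$ that has a separable
extension of degree $d$. Then $M/K$ has a witness $f$ of degree at most
$\beta(d)$. If $K$ is finitely generated, then $M=K$ is allowed, and $f(a,X)$
can be made irreducible over $M$ for every $a\in K$.
\item There is an $M$ as in {\rm(a)} such that every $M$-cover of degree
less than $\beta(d)$ has infinitely many zeros in $K\times M$.
\end{enumerate}
\end{thm}

By comparison, the cover of \cite{BaJ} has degree $n!$, where $n$ is at least
the degree of a proper Galois extension of $M$.

Over finitely generated fields we also find the threshold for each
nonabelian finite simple group $S$. Let $\mu(S)$ be the least prime power
$\ell^k$ such that $S$ is a section (a quotient of a subgroup) of
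$\GL_k(\bbF_\ell)$, and put $\nu(S)=\min(\mu(S),|S|)$. A finite group is {\bf
regular over} $M$ if it is the Galois group of an extension of $M(t)$ that
is regular over $M$.

\begin{thm}\label{thm:D}
Let $K$ be an infinite finitely generated field and $S$ a nonabelian finite
simple group.
\begin{enumerate}
\item Let $M$ be a Galois extension of $K$ such that $S$ is a quotient of
$\Gal(M)$. Then $M/K$ has a witness of degree at most $\mu(S)$. If $M$ is
PAC, or more generally if $S$ is regular over $M$, then $M/K$ has a witness
of degree at most $\nu(S)$.
\item There is a PAC field $M$ as in {\rm(a)} such that every $M$-cover of
degree less than $\nu(S)$ has infinitely many zeros in $K\times M$.
\end{enumerate}
\end{thm}

Over a field that is not Hilbertian we prove only the bound $d\cdot d!$
(Proposition~\ref{prop:any}), and we do not know the optimal one.

Our proofs do not use the theorems of Faltings and Grauert--Manin. The
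construction behind Theorem~\ref{thm:B} combines field crossing with a wreath
product, as in \cite{Bar}. It is a global counterpart of the theorem of
Johnson, Tran, Walsberg, and Ye \cite{JTWY} that, over a field that is not
separably closed, \'etale maps are local homeomorphisms in the \'etale-open
topology. The lower bounds come from a lemma on the quotient of the
arithmetic by the geometric monodromy group. Guralnick, Mar\'oti, and Pyber
\cite{GMP} study the size of such quotients. Our lemma uses the
classification of finite simple groups, through Schreier's conjecture.

\section{Covers defined over the base field}

Let $t$ be an indeterminate, $\Gamma=\Gal(K(t))$, and
$\Gamma_0=\Gal(K_s(t))$. All actions of profinite groups are continuous. We
call a finite $\Gamma$-set {\bf geometrically connected} if $\Gamma_0$ acts
transitively on it. The fixed field of a point stabilizer is then regular
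over $K$. Choosing a primitive element that is integral over $K[t]$, we
identify the set with the roots of $f(t,X)$ for a $K$-cover $f$
\cite[Cor.~10.2.2]{FrJ}. We call $f$ an {\bf associated cover}.

Symmetric groups and finite abelian groups are regular over every field
\cite[\S\S16.2, 16.3]{FrJ}. Every finite group is regular over every PAC
field \cite{Pop}.

\begin{lemma}\label{lem:indep}
Let $K$ be an infinite field and $A$ a finite group that is regular over $K$.
Let $Y$ be a finite $\Gamma$-invariant set of elements $y\in K(t)_s$ with
$dy/dt\ne0$. Then there are sets $Z_y$, $y\in Y$, each with a simply
transitive right action of $A$, and an action of $\Gamma$ on their disjoint
union, such that:
\begin{enumerate}
\item the two actions commute, and $\gamma Z_y=Z_{\gamma y}$ for
$\gamma\in\Gamma$;
\item $\Gal(K_s(t,Y))$ acts transitively on $\prod_{y\in Y}Z_y$.
\end{enumerate}
\end{lemma}

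\begin{proof}
Let $F/K(u)$ be a Galois extension with group $A$ that is regular over $K$.
After a change of the variable $u$, its set $\Lambda$ of branch points lies in
$\Kgal$. Let $C$ be the smooth projective curve with function field
$\Kgal(t,Y)$. Each $y\in Y$ is a separable map $C\to\bbP^1$.

Choose $c\in K^\times$ such that none of the functions
$$
c(y-y')-(\lambda-\lambda'),\qquad y\ne y'\text{ in }Y,\quad
\lambda,\lambda'\in\Lambda,
$$
is identically zero. Let $\Sigma\subset C$ be the finite set consisting of
their zeros and the ramification points of all $y\in Y$. Choose $c'\in K$
such that none of the functions $u_y=cy+c'$ takes a value in $\Lambda$ on
$\Sigma$. Let $Z_y$ be the set of $K$-embeddings $F\to K(t)_s$ that send $u$
to $u_y$. The groups $A$ and $\Gamma$ act by composition, and (a) holds.

Put $F_y=\Kgal\cdot z(F)$, where $z\in Z_y$. This is a Galois extension of
$\Kgal(u_y)$ of degree $|A|$, unramified outside $\Lambda$. Let $E_y$ be the
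compositum of $\Kgal(t,Y)$ and all $F_{y'}$ with $y'\ne y$. If $P\in C$ and
$u_y(P)\in\Lambda$, then $P\notin\Sigma$. So $u_y$ is unramified at $P$, and
$u_{y'}(P)\notin\Lambda$ for $y'\ne y$. Thus the separable extension
$E_y/\Kgal(u_y)$ is unramified over $\Lambda$. It follows that $E_y\cap F_y$
is everywhere unramified over $\Kgal(u_y)$, hence equal to it. Therefore
$\Gal(E_y)$ acts transitively on $Z_y$, while it acts trivially on the other
$Z_{y'}$. This gives (b).
\end{proof}

\begin{proposition}\label{prop:descent}
Let $K$ be an infinite field, $g$ a $K$-cover, and $L/K$ a finite Galois
extension. Then there are a $K$-cover $f$ and a finite set $B\subset K_s$
with the following property. If $a\in K_s\smallsetminus B$ and $f(a,b)=0$,
then $g(a,X)$ has a root in $K(a)$, or $b$ has a conjugate $b'$ over $K(a)$
with $L\subseteq K(a,b,b')$.
\end{proposition}

\begin{proof}
We first construct $f$ and then specialize.

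\Part{A}{The cover.}
Let $Y$ be the set of roots of $g(t,X)$. Replacing $g(T,X)$ by $g(T,X-T)$ if
necessary, we may assume that $dy/dt\ne0$ for $y\in Y$. Embed $\Gal(L/K)$ in a
symmetric group $A$, and take sets $Z_y$ as in Lemma~\ref{lem:indep}. Let $Z_0$
be the set $A$, on which $A$ acts by right multiplication and $\Gamma$ acts
by left multiplication through $\Gal(L/K)$. Put
$$
\Omega=\bigl\{(y,\phi,(z_{y'})_{y'\ne y})\ \big|\ y\in Y,\ \
\phi\colon Z_0\to Z_y\text{ an $A$-bijection},\ \ z_{y'}\in Z_{y'}\bigr\}.
$$
This is a $\Gamma$-set, with $\gamma$ sending $\phi$ to
$\gamma\circ\phi\circ\gamma^{-1}$. The group $\Gamma_0$ is transitive on $Y$.
Its subgroup $\Gal(K_s(t,Y))$ acts trivially on $Z_0$, and $\phi$ is
determined by $\phi(1)$. So this subgroup is transitive on each fiber of the
projection $\Omega\to Y$. Hence $\Omega$ is geometrically connected. We
identify it with the set of roots of $f(t,X)$ for an associated cover $f$.
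The projection is then given by $x\mapsto R(t,x)$ for some $R\in K(T)[X]$.

Suppose that $x,x'\in\Omega$ have distinct projections $y,y'$, and that
$\gamma\in\Gamma$ fixes $x$ and $x'$. Since $\gamma$ fixes $x$, it fixes an
element of $Z_{y'}$, and so acts trivially on $Z_{y'}$. Since it fixes $x'$,
it commutes with a bijection $Z_0\to Z_{y'}$. Hence $\gamma$ acts trivially
on $Z_0$, that is, on $L$. Writing $L=K(\theta)$, we conclude that
\begin{equation}\label{eq:theta}
\theta=R_{x,x'}(t,x,x')\qquad\text{for some }R_{x,x'}\in K(T)[X,X'].
\end{equation}

\Part{B}{Specialization.}
Let $B$ consist of those elements of $K_s$ that are zeros of the discriminant
of $f$ or poles of a coefficient of $R$ or of some $R_{x,x'}$. Let
$a\in K_s\smallsetminus B$ and $f(a,b)=0$. Extend $t\mapsto a$ to a $K_s$-place
of $K(t)_s$. It maps $\Omega$ bijectively onto the roots of $f(a,X)$, so
$R(a,b)\in K_s$ is a root of $g(a,X)$. If this root is not in $K(a)$, then
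some $\tau\in\Gal(K(a))$ moves it. With $b'=\tau b$ we have
$R(a,b')\ne R(a,b)$. So the elements of $\Omega$ above $b$ and $b'$ have
distinct projections, and \eqref{eq:theta} gives $\theta\in K(a,b,b')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $K$ is PAC, every $K$-cover has infinitely many zeros in $K\times K$.
Suppose that $K$ is not PAC. If $K$ is finite, no cover has infinitely many
zeros in $K\times M$. Otherwise choose a $K$-cover $g$ with finitely many
zeros in $K\times K$, and a finite Galois extension $L/K$ with
$L\not\subseteq M$. Let $f$ and $B$ be as in Proposition~\ref{prop:descent}.
If $(a,b)\in K\times M$ is a zero of $f$, then all conjugates of $b$ lie in
$M$. Hence $a\in B$ or $g(a,X)$ has a root in $K$. This leaves finitely many
values of $a$.
\end{proof}

An infinite finitely generated field $K$ is the quotient field of a finitely
generated regular ring $R$ of positive dimension, which we may take to contain
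any given finite subset of $K$. Let $\frm$ be a maximal ideal of $R$. A regular
system of parameters of $R_\frm$ defines a valuation $v_\frm$ of $K$ whose
ring dominates $R_\frm$. Its value group is $\bbZ^k$ for some $k\ge1$, and its
residue field is the finite field $R/\frm$.

\begin{corollary}\label{cor:bounded}
Let $K$ be an infinite finitely generated field, $M\ne K_s$ a Galois
extension of $K$, and $e\ge1$. Then some $K$-cover has only finitely many
zeros $(a,b)\in M\times M$ with $[K(a):K]\le e$.
\end{corollary}

\begin{proof}
Let $v=v_\frm$ be as above and let $\ell>e$ be a prime different from the
characteristic. Choose $\pi\in K^\times$ with $v(\pi)\notin\ell v(K^\times)$,
and a monic $v$-integral polynomial $h$ of degree $\ell$ with irreducible
reduction. Then $g=X^\ell-\pi h(T)$ is a $K$-cover.

Let $[K(a):K]\le e$ and extend $v$ to a valuation $w$ of $K(a)$. The residue
degree and the ramification index are less than $\ell$. Hence $w(h(a))$ is $0$
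or $\ell w(a)$, while $w(\pi)$ is not divisible by $\ell$. So $g(a,X)$ has no
root in $K(a)$. Now apply Proposition~\ref{prop:descent} with
$L\not\subseteq M$.
\end{proof}

\section{Witnesses of small degree}

Let $K$ be an infinite field and $V$ a finite group on which $\Gal(K)$ acts.
A {\bf $V$-torsor} over $K(t)$ is a $\Gamma$-set $\xi$ with a compatible simply
transitive action of $V$. It extends to an \'etale torsor over an open subset
of the line. Let $M/K$ be a Galois extension. For all but finitely many
$a\in M$ the torsor has a fiber $\xi(a)\in H^1(M,V)$, and
\begin{equation}\label{eq:equiv}
\xi(\sigma a)=\sigma\xi(a)\qquad\text{for }\sigma\in\Gal(M/K).
\end{equation}
If $\xi$ is geometrically connected with associated cover $f$, then for all but
finitely many $a$ this fiber is the $\Gal(M)$-set of roots of $f(a,X)$.

Suppose that $\xi$ is geometrically connected and $\sigma\ne1$. After a change
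of the variable $t$ over $K$, the set $\Lambda$ of branch points of $\xi$ lies
in $\Kgal$. Choose $\theta\in M$ with $\sigma\theta\ne\theta$. Multiplying
$\theta$ by a suitable element of $K^\times$, we make $\Lambda-\theta$ and
$\Lambda-\sigma\theta$ disjoint. Galois covers of $\bbP^1_\Kgal$ with disjoint
branch sets are linearly disjoint. Therefore, over $M(t)$,
\begin{equation}\label{eq:conn}
\xi(t+\theta)\times\xi(t+\sigma\theta)\quad\text{is geometrically connected.}
\end{equation}

The following lemma is well known, see \cite[\S16.4]{FrJ}.

\begin{lemma}\label{lem:torsor}
Let $K$ be an infinite field and $V$ a finite $\Gal(K)$-module of prime
exponent $\ell$. Then there is a geometrically connected $V$-torsor over
$K(t)$.
\end{lemma}

\begin{proof}
Let $\Gal(K)$ act on $V$ through a finite quotient $Q=\Gal(K(\alpha)/K)$, and
write $V$ as a quotient of $\bbF_\ell[Q]^m$. Choose $c_1,\dots,c_m\in K$ such
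that the elements $t+c_j+\tau\alpha$, $\tau\in Q$, are distinct, and let $Y$ be
the set of these elements. Lemma~\ref{lem:indep} with $A=\bbZ/\ell\bbZ$ gives
a geometrically connected torsor $\prod_yZ_y$ under
$A^Y\cong\bbF_\ell[Q]^m$. Divide it by the kernel of $A^Y\to V$.
\end{proof}

\begin{lemma}\label{lem:dich}
Let $K$ be an infinite field, $M\ne K$ a Galois extension, and $V$ a finite
$\Gal(K)$-module that is simple as a $\Gal(M)$-module. Let $\Gal(N)$ be the
kernel of the action of $\Gal(M)$ on $V$. If the restriction map
$H^1(M,V)\to H^1(N,V)$ is nonzero, then $M/K$ has a witness of degree $|V|$.
\end{lemma}

\begin{proof}
Let $\mathcal H\ne0$ be the quotient of $H^1(M,V)$ by the kernel of the
restriction map. Since $N/K$ is Galois, $\Gal(M/K)$ acts on $\mathcal H$. If a
$V$-torsor over $M$ has nonzero class in $\mathcal H$, then $\Gal(N)$ acts on
it through a nonzero group of translations. This group is a
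$\Gal(M)$-submodule of $V$, so the action is transitive. It therefore suffices
to find a geometrically connected $V$-torsor $\eta$ over $M(t)$ such that
$\eta(a)$ is nonzero in $\mathcal H$ for all but finitely many $a\in K$.

Take $\xi$ from Lemma~\ref{lem:torsor} and fix $1\ne\sigma\in\Gal(M/K)$.
Adding a class $\chi\in H^1(M,V)$ to a torsor over $M(t)$ does not affect
geometric connectedness.

If $\sigma$ moves the image in $\mathcal H$ of some $\chi$, put
$\eta=\xi+\chi$. For $a\in K$ the class $\xi(a)$ is fixed by $\sigma$. So
$\sigma$ moves the image of $\eta(a)$, which is therefore nonzero.

If $\sigma$ acts trivially on $\mathcal H$, choose $\chi$ with nonzero image,
choose $\theta$ as in \eqref{eq:conn}, and put
$$
\eta=\xi(t+\theta)-\xi(t+\sigma\theta)+\chi .
$$
By \eqref{eq:conn}, $\eta$ is geometrically connected. By \eqref{eq:equiv},
$\eta(a)=(1-\sigma)\xi(a+\theta)+\chi$ for $a\in K$, and this has the same
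image in $\mathcal H$ as $\chi$.
\end{proof}

The same case distinction gives a bound over every field.

\begin{proposition}\label{prop:any}
Let $M\ne K$ be a Galois extension of a field $K$, and suppose that $M$ has a
separable extension of degree $d\ge2$. Then some $M$-cover of degree at most
$d\cdot d!$ has only finitely many zeros in $K\times M$.
\end{proposition}

\begin{proof}
We may assume that $K$ is infinite. Let $\chi$ be the $S_d$-torsor over $M$
defined by the extension, $\xi$ a geometrically connected $S_d$-torsor over
$K(t)$, and $1\ne\sigma\in\Gal(M/K)$. Over $K_s(t)$ the set $\Isom(\chi,\xi)$
of $S_d$-bijections is isomorphic to $\xi$. Its fiber at $a$ has an $M$-point
exactly when $\xi(a)\cong\chi$. If $\sigma\chi\not\cong\chi$, then
\eqref{eq:equiv} rules this out for $a\in K$, and we are done.

If $\sigma\chi\cong\chi$, take
$\Isom(\chi,\xi(t+\theta))\times\bigl(\xi(t+\sigma\theta)/S_{d-1}\bigr)$. This
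is geometrically connected by \eqref{eq:conn}. An $M$-point above $a\in K$
would give $\xi(a+\theta)\cong\chi$, hence $\xi(a+\sigma\theta)\cong\chi$, and
hence an $M$-point of $\chi/S_{d-1}$. There is no such point.
\end{proof}

Following \cite{BaJ}, we call $M/K$ {\bf accessible} if $M$ is the union of a
chain $K=K_0\subseteq K_1\subseteq\cdots$ in which each $K_{i+1}/K_i$ is
Galois. The image of $\Gal(M)$ in each finite quotient of $\Gal(K)$ is then
subnormal.

For a $K$-cover $f$ let $G$ and $G_0$ be the Galois groups of $f(t,X)$ over
$K(t)$ and over $K_s(t)$. The {\bf constant field} of $f$ is the algebraic
closure $L$ of $K$ in the splitting field of $f(t,X)$ over $K(t)$. Thus $G_0$
is a transitive normal subgroup of $G$, and $G/G_0\cong\Gal(L/K)$.

\begin{lemma}\label{lem:prim}
Suppose that $G$ is primitive and that $G_0\ne G$ is a minimal normal subgroup
of $G$. Then $K$ has a separable Hilbert subset $H$ with the following
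property. If $a\in H$ and $M/K$ is accessible with $M\cap L=K$, then the Galois
group of $f(a,X)$ over $M$ is a nontrivial normal subgroup of $G$. In
particular, $f(a,X)$ is irreducible over $M$.
\end{lemma}

\begin{proof}
For $a$ in a suitable separable Hilbert set, $f(a,X)$ is separable and
specialization identifies its Galois group over $K$ with $G$, compatibly with
restriction to $L$ \cite[Lemma~13.1.1]{FrJ}. Its Galois group $J$ over $M$ is
subnormal in $G$, and $JG_0=G$. In particular $J\ne1$. If $J\ne G$, then $J$
lies in a proper normal subgroup $J'$ of $G$. Since $J'$ does not contain
$G_0$, we have $J'\cap G_0=1$, and so $J=J'$. Thus $J$ is normal. A nontrivial
normal subgroup of a primitive group is transitive.
\end{proof}

Lemma~\ref{lem:prim} applies to the cover given by Lemma~\ref{lem:torsor}
whenever $V$ is a simple module with nontrivial action. Indeed, in that case
$G=V\rtimes Q$ and $G_0=V$, where $Q=\Gal(L/K)\ne1$ is the image of $\Gal(K)$
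in $\GL(V)$.

The next lemma takes the place of \cite[Prop.~5.4]{JaR}, through which
Faltings' theorem enters \cite{BaJ}.

\begin{lemma}\label{lem:pull}
Let $K$ be an infinite finitely generated field, $H$ a separable Hilbert
subset of $K$, $M/K$ an algebraic extension, and $f$ an $M$-cover of degree
$n$. Then there is an $M$-cover $f^*$ of degree $n$ such that, for every
$a\in K$, we have $f^*(a,X)=c^nf(a',X/c)$ for some $a'\in H$ and
$c\in K^\times$.
\end{lemma}

\begin{proof}
By \cite[Lemma~13.1.2]{FrJ}, there are $0\ne r\in K[T]$ and irreducible
$h_1,\dots,h_m\in K[T,X]$, monic, separable, and of degree at least $2$ in $X$,
with the following property: if $r(a)\ne0$ and no $h_i(a,X)$ has a root in $K$,
then $a\in H$. We may assume that $m\ge1$. Since $K$ is Hilbertian, there is
$a_0\in K$ such that $r(a_0)\ne0$, the polynomial $f(a_0,X)$ is separable, and
each $h_i(a_0,X)$ is irreducible and separable.

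Choose a finitely generated regular ring $R$ with quotient field $K$ that
contains $a_0$ and the coefficients of $r$ and the $h_i$, and in which $r(a_0)$
and the discriminants of the $h_i(a_0,X)$ are units. By Chebotarev's theorem
\cite[Thm.~7]{Ser}, each element of the group of a connected Galois \'etale
cover of $R$ is a Frobenius element at some maximal ideal. A transitive group
of degree at least $2$ contains an element without fixed points. Hence
$h_i(a_0,X)$ has no root modulo some maximal ideal $\frm_i$ of $R$. Put
$v_i=v_{\frm_i}$.

Choose a monic quadratic $g\in R[T]$ that is irreducible modulo each $\frm_i$,
choose $0\ne\varepsilon\in\bigcap_i\frm_i$, and put
$$
q(T)=a_0+\varepsilon/g(T).
$$
For each $a\in K$ we have $v_i(g(a))\le0$, so $v_i(q(a)-a_0)>0$. Hence
$r(q(a))\ne0$ and $h_i(q(a),X)$ has no root in $K$. Thus $q(K)\subseteq H$.

The extension $\Kgal(T)/\Kgal(q)$ is totally ramified at $q=a_0$, whereas the
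splitting field of $f(q,X)$ over $\Kgal(q)$ is unramified there. So
$f(q(T),X)$ is irreducible over $\Kgal(T)$. For $k\ge\deg_Tf$ the polynomial
$f^*=g^{kn}f(q,X/g^k)$ is as required.
\end{proof}

Over a finitely generated field we may apply Lemma~\ref{lem:pull} to a cofinite
set $H$. It turns each witness into a witness of the same degree that is
irreducible at every $a\in K$.

\begin{proposition}\label{prop:module}
Let $K$ be a Hilbertian field and $M/K$ a Galois extension. Assume that $M\ne K$
or that $K$ is finitely generated. Suppose that $M$ has a cyclic extension of
prime degree $n$, or that $\Gal(M)$ has a simple module of order $n$ with
nontrivial action. Then $M/K$ has a witness of degree at most $n$.
\end{proposition}

\begin{proof}
If $M=K$, apply Lemma~\ref{lem:pull} to $X^2-X-T$ and to the Hilbert set on
which it stays irreducible. If $M\ne K$ has a cyclic extension of prime degree
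$n$, apply Lemma~\ref{lem:dich} to the trivial module $\bbZ/n\bbZ$. This also
gives a witness of degree $2$ when $1<[M:K]<\infty$, for then $M$ is Hilbertian
and has a separable quadratic extension.

There remains the case where $M/K$ is infinite and $V$ is a simple
$\Gal(M)$-module of order $n$ with nontrivial action. We may replace $K$ by a
finite extension in $M$. So we may assume that the action extends to $\Gal(K)$
with the same image $Q=\Gal(L/K)$. Then $M\cap L=K$. Take $\xi$ from
Lemma~\ref{lem:torsor}. By Lemma~\ref{lem:prim} there is $a\in K$ such that
$\Gal(M)$ acts on $\xi(a)$ through a nontrivial normal subgroup of $V\rtimes Q$.
Such a subgroup contains $V$, because $V$ is simple and self-centralizing. So
$\xi(a)$ has nonzero restriction to $N=LM$, and Lemma~\ref{lem:dich} applies.
\end{proof}

For $d\ge9$ let $V_d$ be the space of vectors of even weight in $\bbF_2^d$,
taken modulo $(1,\dots,1)$ if $d$ is even. It has order $\beta(d)$, and $S_d$
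acts faithfully on it. For $5\le d\le8$ let $V_d=\bbF_2^4$, on which
$A_d\le A_8\cong\GL_4(\bbF_2)$ acts faithfully.

\begin{lemma}\label{lem:choice}
Suppose that a field $M$ has a separable extension of degree $d\ge2$. Then $M$
has a cyclic extension of degree $n\in\{2,3\}$ with $n\le\beta(d)$, or $\Gal(M)$
has a simple module of order at most $\beta(d)$ with nontrivial action.
\end{lemma}

\begin{proof}
The extension gives a nontrivial quotient $Q\le S_d$ of $\Gal(M)$. We may assume
that $Q$ has no quotient of order $2$, so $Q\le A_d$ and $d\ge3$. If $d\le4$,
then $Q$ has a quotient of order $3$. If $d\ge5$, then $Q$ acts faithfully on
$V_d$ and is not a $2$-group. Hence it acts nontrivially on some composition
factor of $V_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
Combine Lemma~\ref{lem:choice}, Proposition~\ref{prop:module}, and the remark
after Lemma~\ref{lem:pull}.
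\end{proof}

For Theorem~\ref{thm:D} we need a lemma in the spirit of Feit and Tits
\cite{FeT}. It rests on a theorem of Aschbacher and Guralnick \cite{AsG}: if
$\Phi\le\GL_k(\bbF_\ell)$ has no nontrivial normal $\ell$-subgroup, then
$|\Phi/[\Phi,\Phi]|<\ell^k$.

\begin{lemma}\label{lem:central}
Let $S$ be a nonabelian finite simple group and $\mu(S)=\ell^k$. Then
$\GL_k(\bbF_\ell)$ has an irreducible perfect subgroup $Q$ with
$Q/Z(Q)\cong S$, where $|Z(Q)|$ is prime to $\ell$ and less than $\ell^k$.
\end{lemma}

\begin{proof}
Choose $Q\le\GL_k(\bbF_\ell)$ of least order with a quotient $Q/\Phi\cong S$.
No proper subgroup of $Q$ maps onto $S$. So $\Phi$ lies in the Frattini
subgroup and is nilpotent, and it contains every proper normal subgroup of
$Q$. Thus $Q$ is perfect and each nontrivial quotient of $Q$ maps onto $S$.
By the definition of $\mu(S)$, the group $Q$ acts trivially on each
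$Q$-module of prime exponent and of order less than $\ell^k$.

Since $Q$ is not an $\ell$-group, it follows that $\bbF_\ell^k$ is a simple
$Q$-module. Hence $Q$ has no nontrivial normal $\ell$-subgroup, so
$\ell\nmid|\Phi|$ and $|\Phi/[\Phi,\Phi]|<\ell^k$. Let $P$ be the Sylow
$p$-subgroup of $\Phi$. By the preceding paragraph, $Q$ acts trivially on the
Frattini quotient of $P$. It therefore acts on $P$ through a $p$-group. Being
perfect, it acts trivially. Thus $\Phi=Z(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(a)]
We treat the two bounds separately.

\Part{A}{The bound $\mu(S)$.}
Let $\mu(S)=\ell^k$ and take $Q$ as in Lemma~\ref{lem:central}. By
Proposition~\ref{prop:module} we may assume that $M$ has no cyclic extension of
prime degree less than $\ell^k$. We claim that $H^2(M,\bbZ/p\bbZ)=0$ for each
prime $p<\ell^k$. This holds for every field of characteristic $p$. In any
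other characteristic, our assumption implies that $M$ contains the $p$th roots
of unity and that $M^\times=(M^\times)^p$. By the Merkurjev--Suslin theorem
\cite{MeS}, $H^2(M,\bbZ/p\bbZ)$ is generated by cup products of elements of
$M^\times/(M^\times)^p$. This proves the claim.

Hence $H^2(M,Z(Q))=0$, and the epimorphism $\Gal(M)\to S$ lifts to $Q$. The
lift is surjective, because $Q$ is perfect. Now
Proposition~\ref{prop:module} applies to the module $\bbF_\ell^k$.

\Part{B}{The bound $|S|$.}
Suppose that $S$ is regular over $M$. Replacing $K$ by a finite extension in
$M$, we may assume that there are a geometrically connected $S$-torsor $\xi$
over $K(t)$ and a Galois extension $L/K$ with group $S$ such that $M\cap L=K$.
Let $\chi$ be the $S$-torsor defined by $L$, and $f$ a cover associated with
$\Isom(\chi,\xi)$. Then $G=S\times S$ acts on $S$ by two-sided multiplication,
$G_0=S\times1$, and the constant field is $L$. The action is primitive, since
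the diagonal is a maximal subgroup of $S\times S$. Lemmas~\ref{lem:prim}
and~\ref{lem:pull} give a witness of degree $|S|$.
\end{proof}

\section{Optimality}

In this section $S$ is a nonabelian finite simple group. We first bound the
degree of a cover whose constant field involves $S$. We shall use the following
observation several times.
\begin{quote}
$(*)$\quad Given an epimorphism of a finite or profinite group onto $S$, if two
normal subgroups map onto $S$, then so does their intersection.
\end{quote}
Indeed, the intersection contains their commutator.

\begin{lemma}\label{lem:group}
Let $G$ be a permutation group of degree $n$ and $G_0$ a transitive normal
subgroup. If $S$ is a section of $G/G_0$, then $n\ge\nu(S)$.
\end{lemma}

\begin{proof}
We use induction on $n$. Shrinking $G$ and enlarging $G_0$, we may assume that
$G/G_0=S$.

\Part{A}{$G$ is imprimitive.}
By $(*)$ there is a least normal subgroup $P$ of $G$ that maps onto $S$. If
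$P_1\triangleleft P$ maps onto $S$, then so does the intersection of its
$G$-conjugates, by $(*)$ applied to $P$. Hence $P_1=P$. Thus every proper
normal subgroup of $P$ lies in $P_0=P\cap G_0$.

Let $R$ be the kernel of the action of $G$ on a nontrivial system of blocks. If
$R\le G_0$, we apply the induction hypothesis to $G/R$. Otherwise $P\le R$.
Choose a block $\Delta$ on which $P$ acts nontrivially, let $D$ be its
stabilizer in $G$, and denote images in $\Sym(\Delta)$ by a bar. The kernel of
$P\to\bar P$ lies in $P_0$, so $\bar P/\bar P_0\cong S$. Let $C$ be the kernel
of the conjugation action of $\bar D$ on $\bar P/\bar P_0$. Since
$[P,G_0]\le P_0$, the group $C$ contains the image of $D\cap G_0$, which is
transitive on $\Delta$. Moreover, $\bar D/C$ contains the group of inner
automorphisms of $S$. By induction, $n>|\Delta|\ge\nu(S)$.

\Part{B}{$G$ is primitive.}
Let $W\le G_0$ be a minimal normal subgroup of $G$. It is transitive. If $W$ is
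abelian, then $n=|W|=\ell^k$ and $G/W$ embeds in $\GL_k(\bbF_\ell)$. So
$n\ge\mu(S)$.

Otherwise $W\cong U^r$ with $U$ nonabelian simple, and $n\ge2^r$ by the
O'Nan--Scott theorem \cite[Thm.~4.1A]{DiM}. The centralizer $C$ of $W$ in $G$
is normal and semiregular. If $C\not\le G_0$, then $C$ maps onto $S$, so
$n\ge|C|\ge|S|$. If $C\le G_0$, then $S$ is a quotient of
$G/WC\le\Out(U)\wr S_r$. By Schreier's conjecture, $\Out(U)$ is solvable.
Hence $S$ is a section of $S_r\le\GL_r(\bbF_2)$, and $n\ge2^r\ge\mu(S)$.
\end{proof}

\begin{lemma}\label{lem:alt}
For $d\ge5$ we have $\nu(A_d)=\beta(d)$.
\end{lemma}

\begin{proof}
The module $V_d$ shows that $\mu(A_d)\le\beta(d)<|A_d|$. The only nonsolvable
group $\GL_k(\bbF_\ell)$ with $\ell^k<16$ is $\GL_3(\bbF_2)$, and its order is
prime to $5$. This settles $d\le8$.

Let $d\ge9$ and $\mu(A_d)=\ell^k$, and take $Q$ as in Lemma~\ref{lem:central}.
In every characteristic a nontrivial projective representation of $A_d$ has
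degree at least $d-2$ \cite[Prop.~5.3.7]{KlL}. So $k\ge d-2$. Since
$3^{d-2}>\beta(d)$, we get $\ell=2$. The Schur multiplier of $A_d$ has order
$2$ and $|Z(Q)|$ is odd, so $Q\cong A_d$. By Wagner \cite{Wag}, the least degree
of a faithful representation of $A_d$ in characteristic $2$ is $d-1$ for odd
$d\ge9$ and $d-2$ for even $d\ge10$. Hence $2^k\ge\beta(d)$.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $K$ be a Hilbertian field, $E/K$ a finite Galois extension, and $L/E$ a
Galois extension with group $S$. Let $M$ be the compositum of all finite Galois
extensions of $K$ that contain $E$ but not $L$. Then:
\begin{enumerate}
\item $\Gal(LM/M)\cong S$.
\item If $f$ is an $M$-cover of degree less than $\nu(S)$, then $f(a,X)$ splits
into linear factors over $M$ for infinitely many $a\in K$.
\item $M$ is PAC.
\end{enumerate}
\end{proposition}

\begin{proof}
A Galois extension $F$ of $E$ fails to contain $L$ exactly when $\Gal(F)$ maps
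onto $\Gal(L/E)=S$. By $(*)$, the fields that define $M$ form a directed
family. Hence $L\not\subseteq M$, and (a) follows.

\Part{A}{Specialization.}
Let $F$ be a finite Galois extension of $K(t)$ that contains $E$ but not $L$.
Let $\hat L$ be the Galois closure of $L/K$. For infinitely many $a\in K$, a
$K_s$-place extending $t\mapsto a$ identifies $\Gal(F\hat L/K(t))$ with the
Galois group of the residue extension, compatibly with restriction to $\hat L$
\cite[Lemma~13.1.1]{FrJ}. Some element of $\Gal(F\hat L/F)$ acts nontrivially
on $L$. So the residue field $F_a$ of $F$ is a Galois extension of $K$ that
contains $E$ but not $L$. Therefore $F_a\subseteq M$.

\Part{B}{Proof of {\rm(b)}.}
Choose a finite Galois extension $E'$ of $K$, with $E\subseteq E'\subseteq M$,
that contains the coefficients of $f$. Then $\Gal(LE'/E')\cong S$. For each
$\tau\in\Gal(E'/K)$, Lemma~\ref{lem:group} shows that the constant field of the
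$E'$-cover $\tau f$ does not contain $L$. So the splitting field of
$(\tau f)(t,X)$ over $E'(t)$ does not contain $L$. By $(*)$, applied to
$\Gal(E'(t))$, neither does the compositum $F$ of these splitting fields. As
$F/K(t)$ is Galois, Part~A applies. Since $f(a,X)$ splits over $F_a$, we
obtain (b).

\Part{C}{Proof of {\rm(c)}.}
Consider an absolutely irreducible curve over $K$. Every field is stable
\cite[Thm.~18.9.3]{FrJ}. That is, the function field of the curve has a
separating element $t$ such that its Galois closure $F_0$ over $K(t)$ is regular
over $K$. Part~A applies to $F_0E$, so the curve has infinitely many
$M$-rational points. By \cite[Thm.~11.2.3]{FrJ}, this suffices for $M$ to be
PAC.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:C}(b) and \ref{thm:D}(b)]
The group $S$ is regular over $K_s$, hence over a finite Galois extension
$E\ne K$ of $K$. Since $E$ is Hilbertian, it has a Galois extension $L$ with
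group $S$. Proposition~\ref{prop:sharp} gives Theorem~\ref{thm:D}(b). With
$S=A_d$ and Lemma~\ref{lem:alt}, it also gives Theorem~\ref{thm:C}(b) for
$d\ge5$.

For $d=3,4$ let $M$ be the maximal pro-$2$ extension of $K$. It has no separable
quadratic extension, so every $M$-cover of degree at most $2$ has infinitely
many zeros in $K\times M$. An $S_d$-extension of $K$ gives an $A_d$-extension of
$M$, hence a separable extension of degree $d$. For $d=2$ any separable
quadratic extension $M$ of $K$ will do.
\end{proof}

Theorem~\ref{thm:A} is proved in \cite{BaJ} for accessible extensions as well.
For $d\ge5$ our optimal bound holds in that generality.

\begin{corollary}
Let $M$ be an accessible extension of an infinite finitely generated field $K$.
If $M$ has a separable extension of degree $d\ge2$, then $M/K$ has a witness of
degree at most $\max(4,\beta(d))$.
\end{corollary}

\begin{proof}
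The groups of orders $2$ and $3$ act nontrivially and irreducibly on $\bbF_3$
and $\bbF_2^2$, respectively. So, by Lemma~\ref{lem:choice}, $\Gal(M)$ has a
simple module of order at most $\max(4,\beta(d))$ with nontrivial action. After
replacing $K$ by a finite extension in $M$, the action extends to $\Gal(K)$ with
the same image, and $M/K$ is still accessible. Apply Lemmas~\ref{lem:torsor},
\ref{lem:prim}, and~\ref{lem:pull}.
\end{proof}

When the extension of degree $d$ is given over $K$, a single $K$-cover of
optimal degree serves all Galois extensions at once.

\begin{corollary}
Let $K$ be an infinite finitely generated field and $K'/K$ a separable extension
of degree $d\ge9$, with Galois closure $L$. Then there is a $K$-cover of degree
$\beta(d)$ that has no zero in $K\times M$ for any Galois extension $M$ of $K$
with $K'\not\subseteq M$. If $\Gal(L/K)$ is $A_d$ or $S_d$, then no cover of
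smaller degree has this property.
\end{corollary}

\begin{proof}
The group $\Gal(L/K)\le S_d$ acts faithfully on $V_d$. So Lemma~\ref{lem:torsor}
gives a $K$-cover $f$ of degree $\beta(d)$ with constant field $L$. For $a$ in a
separable Hilbert set, $f(a,X)$ is irreducible over $K$ and its splitting field
contains $L$. By Lemma~\ref{lem:pull} we may assume this for all $a\in K$. Then
every Galois extension of $K$ that contains a root of $f(a,X)$ contains $L$.
The last assertion follows from Lemma~\ref{lem:alt} and
Proposition~\ref{prop:sharp}, with $E$ the fixed field of $A_d$ in $L$.
\end{proof}

The regularity assumption in Theorem~\ref{thm:D}(a) matters only when
$|S|<\mu(S)$ and $M$ is not PAC. We have not been able to remove it. A positive
solution of the regular inverse Galois problem would do so.

\begin{conjecture}
Let $M$ be a Galois extension of an infinite finitely generated field $K$, and
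$S$ a nonabelian finite simple quotient of $\Gal(M)$. Then $M/K$ has a witness
of degree at most $\nu(S)$.
\end{conjecture}

\end{document}
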